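\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Regular algebras with 3 generators and the Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Artin-Schelter regular algebras and $\mb{Z}$-algebras of dimension 4
with three generators whose quadratic relations are in general position. No extra
grading, normal element, or noetherian or domain hypothesis is assumed. Such an
algebra is determined by a cycle of five quadratic Cremona transformations and a
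rational 2-form, and the composite of the five transformations is the identity on
a cubic or sextic curve. We obtain a 15-dimensional family of noetherian regular
$\mb{Z}$-algebras whose very general member has finitely many point modules. When
the associated cubic is smooth and has no extra automorphisms, the graded algebras
are twists of central extensions of 3-dimensional Calabi-Yau algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Artin-Schelter regular (AS-regular) algebras of dimension 3 were classified in two
stages. The generic ones were found in \cite{ASc}, and then all of them were
described by automorphisms of cubic curves in \cite{ATV1, ATV2}. It later became
clear that the natural objects to classify are regular $\mb{Z}$-algebras
\cite{BP, VdB}. A graded algebra determines a $\mb{Z}$-algebra, and twisting in
the sense of \cite{Zh} does not change it.

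In dimension 4, a noetherian AS-regular algebra generated in degree 1 has 2, 3 or
4 generators, and this number fixes the shape of the resolution of the trivial
module \cite[Proposition 1.4]{LPWZ}. A generic classification for 2 generators is
given in \cite{LPWZ}, and a number of components of the moduli space for 4
generators are found in \cite{BILN}. With 3 generators there are two quadratic and
two cubic relations, and the algebra is said to have \emph{type $(13431)$}.
Rogalski and Zhang \cite{RZ} classified the domains of this type which have a
proper $\mb{Z}^{\times 2}$-grading and no normal element of degree 1. Cassidy
\cite{Ca} and Chirvasitu, Kanda and Smith \cite{CKS} constructed algebras of this
type as normal extensions. We know of no classification for 3 generators that does
not begin from an extra grading or a given normal element.

The purpose of this paper is to give one, under an explicit Zariski open and dense
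condition on the quadratic relations alone. Let $V_n$ be the $n$th space of
generators of a regular $\mb{Z}$-algebra of type $(13431)$, and let
$\PP_n=\PP(V_n^*)$. Two general bilinear relations between $V_n$ and $V_{n+1}$ cut
out the graph of a quadratic Cremona transformation
$F_n:\PP_n\dashrightarrow\PP_{n+1}$. We call the quadratic relations
\emph{general} if the base points of nearby transformations are in general
position, in the sense made precise in Section~\ref{sec1}. Our first result shows
that regularity then imposes a strong condition on the $F_n$.

\begin{theorem}
\label{thm0.1}
Let $A$ be a regular $\mb{Z}$-algebra of type $(13431)$ with general quadratic
relations. There are canonical identifications $\PP_{n+5}=\PP_n$, under which
$F_{n+5}=F_n$. Put $G=F_4F_3F_2F_1F_0$. The cubic relations of $A$ are given by an
explicit formula in terms of the $F_n$ and a rational $2$-form $\eta$ on $\PP_0$,
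which is unique up to a scalar. Exactly one of the following holds.
\begin{enumerate}
\item[(I)] The form $\eta$ has no zeros, its polar divisor is a cubic $E$, and $G$
fixes $E$ pointwise.
\item[(II)] The zero divisor of $\eta$ is a cubic $E$, its polar divisor is a
sextic, and $G$ fixes the sextic pointwise. Moreover $F_{n+1}F_n$ carries the base
points of $F_{n-1}^{-1}$ to those of $F_{n+2}$, for every $n$.
\end{enumerate}
\end{theorem}

We call $E$ the \emph{cubic of $A$}. In case (I) with $E$ smooth, the $F_n$ are
described by line bundles $\mc{L}_n$ of degree 3 on $E$ and triples of points
$T_n\in|\mc{L}_n^2\otimes\mc{L}_{n+1}^{-1}|$, for $n\in\mb{Z}/5$. Thus $A$ is
determined by these data, which have 15 moduli. We write $A=A(E,\mc{L},T)$. The
next theorem is a converse.

\begin{theorem}
\label{thm0.2}
Suppose that the base field is uncountable and that $(E,\mc{L},T)$ is very
general. Then $A=A(E,\mc{L},T)$ has the following properties.
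\begin{enumerate}
\item[(a)] It is a regular $\mb{Z}$-algebra of type $(13431)$, it is noetherian,
and it has no homogeneous zero divisors.
\item[(b)] It determines $(E,\mc{L},T)$ up to isomorphism, so these algebras
depend on $15$ parameters.
\item[(c)] Each scheme of truncated point modules of length $4$ is finite, of
degree $19$.
\item[(d)] It is not the $\mb{Z}$-algebra of a graded algebra.
\end{enumerate}
\end{theorem}

By (c), no quotient of $A$ is a regular $\mb{Z}$-algebra of dimension 3, so these
examples are not normal extensions of such algebras. Part (d) contrasts with
dimension 3, where every quadratic regular $\mb{Z}$-algebra comes from a graded
algebra \cite[Theorem 4.2.2]{VdB}. For graded algebras we prove that the
construction of \cite{CKS} accounts for the whole elliptic case.

\begin{theorem}
\label{thm0.3}
Let $A$ be a graded AS-regular algebra of type $(13431)$ with general quadratic
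relations. Suppose that its cubic is smooth, with $j$-invariant different from $0$
and $1728$. Then a graded twist of $A$ is isomorphic to
\[
k\langle x,y,z\rangle\big/\big(\partial_x\Phi,\ \partial_y\Phi,\
[x,\partial_z\Phi],\ [y,\partial_z\Phi]\big),
\]
where $\Phi$ is the potential of a quadratic Calabi-Yau AS-regular algebra of
dimension $3$. In particular $A$ is a strongly noetherian, Auslander regular,
Cohen-Macaulay domain.
\end{theorem}

These results fall short of a complete classification of type $(13431)$. We do not
treat special quadratic relations, and those of the bigraded algebras in \cite{RZ}
are all special. We do not decide which graded algebras occur when $E$ is singular
or has extra automorphisms. Finally, we prove regularity of $A(E,\mc{L},T)$ for
very general data, and not on a Zariski open set.

We follow \cite{ATV1} in regarding relations as multilinear equations. The use of
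adjoint divisors to study curves fixed by a Cremona transformation goes back to
Castelnuovo; see \cite{DJS}. Quadratic transformations preserving a cubic were
analyzed by Diller \cite{Di}, and the group of transformations fixing a smooth
cubic pointwise, which contains our $G$ in Theorem~\ref{thm0.2}, by Blanc
\cite{Bl}. The new ingredient is Proposition~\ref{prop2.4}, which converts the
Gorenstein condition into a single 2-form.

\section{\bf Preliminaries}
\label{sec1}

The base field $k$ is algebraically closed of characteristic 0. Given
3-dimensional vector spaces $V_n$ for $n\in\mb{Z}$, write
$V_{[m,n]}=V_m\otimes\dots\otimes V_n$. Our $\mb{Z}$-algebras are the quotients of
the tensor $\mb{Z}$-algebra on the $V_n$ by an ideal $I$, with local units $e_n$
and $e_nAe_{n+1}=V_n$. We say that $A$ is \emph{regular of type $(13431)$} if each
simple right module $S_n$ has a minimal resolution
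\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
0\to e_{n+5}A\to (e_{n+4}A)^{3}\to (e_{n+2}A)^{2}\oplus(e_{n+3}A)^{2}
\to (e_{n+1}A)^{3}\to e_nA\to S_n\to 0,
\end{equation}
whose dual is the minimal resolution of a simple left module. We call $A$
noetherian if all the modules $e_nA$ and $Ae_n$ are. A graded algebra is treated as
a $\mb{Z}$-algebra with every $V_n$ equal to $A_1$.

Let $R_n\subset V_n\otimes V_{n+1}$ be the 2-dimensional space of quadratic
relations. Let $B$ be the $\mb{Z}$-algebra defined by the $R_n$ alone, and let
$B_{[m,n]}$ be the image of $V_{[m,n]}$ in $B$. Then $A$ is the quotient of $B$ by
2-dimensional spaces $C_n\subset B_{[n-1,n+1]}$ of cubic relations.

We say that $R_n$ is \emph{standard} if there are bases $a_i$ of $V_n$ and $b_i$
of $V_{n+1}$ such that $R_n$ is spanned by
\[
r_1=a_1b_1-a_3b_3,\qquad r_2=a_2b_2-a_3b_3.
\]
This says that the pencil of bilinear forms $R_n$ has exactly three singular
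members. Its zero locus is then the graph of a quadratic transformation
$F_n:\PP_n\dashrightarrow\PP_{n+1}$. Let $\Delta_n^+\subset\PP_n$ be the triangle
$a_1a_2a_3=0$, and let $\Delta_{n+1}^-\subset\PP_{n+1}$ be the triangle
$b_1b_2b_3=0$. The map $F_n$ is an isomorphism between their complements. Its base
points are the vertices of $\Delta_n^+$, and it contracts the sides of
$\Delta_n^+$ to the vertices of $\Delta_{n+1}^-$.

The sequence $(R_n)$ is \emph{general} if each $R_n$ is standard and the following
hold for all $n$.
\begin{enumerate}
\item[(i)] The vertices of $\Delta_n^-$ are not on $\Delta_n^+$, and their images
under $F_n$ are not on $\Delta_{n+1}^+$.
\item[(ii)] The vertices of $\Delta_n^+$ are not on $\Delta_n^-$, and their images
under $F_{n-1}^{-1}$ are not on $\Delta_{n-1}^-$.
\end{enumerate}
This is assumed for the rest of the paper. Let
$X_{[m,n]}\subset\PP_m\times\dots\times\PP_n$ be the subscheme defined by
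$R_m,\dots,R_{n-1}$, and let $L_j$ be the pullback of a line in $\PP_j$. We
abbreviate
\[
X_n=X_{[n-1,n+1]},\qquad Y_n=X_{[n-3,n]}.
\]

\begin{lemma}
\label{lem1.1}
\begin{enumerate}
\item[(a)] The surface $Y_n$ is the blowup of $\PP_n$ at nine distinct points.
They are the vertices of $\Delta_n^-$ and the images of the vertices of
$\Delta_{n-1}^-$ and $\Delta_{n-2}^-$.
\item[(b)] The surface $X_n$ is the blowup of $\PP_n$ at the six vertices of
$\Delta_n^{\pm}$. On it, $-K=L_{n-1}-L_n+L_{n+1}$, $L_j^2=1$,
$L_n\cdot L_{n\pm1}=2$ and $L_{n-1}\cdot L_{n+1}=4$.
\item[(c)] If $m\le n\le m+3$, then $B_{[m,n]}=H^0(X_{[m,n]},L_m+\dots+L_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $X_{[n,n+1]}$ is the blowup of $\PP_n$ at the vertices of
$\Delta_n^+$, and also the blowup of $\PP_{n+1}$ at those of $\Delta_{n+1}^-$. We
have $X_{[m,n+1]}=X_{[m,n]}\times_{\PP_n}X_{[n,n+1]}$. If $n-m\le2$, then by
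induction and (i) the first factor is the blowup of $\PP_n$ at points off
$\Delta_n^+$. Their images are off $\Delta_{n+1}^-$. Parts (a) and (b) follow.

In particular the scheme in (c) is a complete intersection. Twist its Koszul
resolution by $\mc{O}(1,\dots,1)$. The terms are sums of line bundles
$\boxtimes_j\,\mc{O}(1-i_{j-1}-i_j)$, where $0\le i_j\le2$ and $i_{m-1}=i_n=0$.
Such a bundle has cohomology only if each $i_{j-1}+i_j$ is $0$, $1$ or $4$. If the
value 4 occurred, it would propagate to the end of the chain, which is impossible.
So no term has higher cohomology, and taking global sections gives (c).
\end{proof}

We use the $F_n$ to identify the function fields of all the planes with one field
$\mb{K}$. Let $p_n\in V_n^*\otimes\mb{K}$ represent the generic point of $\PP_n$.
By Lemma~\ref{lem1.1}(c), an element of $B_{[m,n]}$ with $n\le m+3$ is determined
by its value at $(p_m,\dots,p_n)$.

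Define quadratic maps by the cross products
\[
Q_n(q)=r_1(q,\cdot)\times r_2(q,\cdot),\qquad
Q'_n(q')=r_1(\cdot,q')\times r_2(\cdot,q').
\]
They represent $F_n$ and $F_n^{-1}$. Thus $Q_n(p_n)=\beta_np_{n+1}$ and
$Q'_n(p_{n+1})=\alpha_np_n$, where $\beta_n=a_1a_2a_3/u$ and
$\alpha_n=b_1b_2b_3/u$, and $u$ is the common value of the $a_ib_i$. Let
$\omega_n=\det(p_n,dp_n,dp_n)$ be the usual homogeneous 2-form on $\PP_n$. We
write $\doteq$ for equality up to a nonzero constant. The forms
$\dlog(a_1/a_3)\wedge\dlog(a_2/a_3)$ and $\dlog(b_1/b_3)\wedge\dlog(b_2/b_3)$ are
equal, so
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\omega_n/\beta_n\doteq\omega_{n+1}/\alpha_n.
\end{equation}
The product $\alpha_{n-1}\beta_n$ is an equation of the exceptional divisor of
$X_n\to\PP_n$. Hence
\[
\Omega_n=\omega_n/(\alpha_{n-1}\beta_n)
\]
is a nowhere vanishing section of $K+L_{n-1}-L_n+L_{n+1}$ on $X_n$.

Finally we record the results about dimension 3 that we need. For a cyclically
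invariant tensor $\Phi\in V^{\otimes3}$ and a basis $x,y,z$ of $V$, write
$\Phi=x\,\partial_x\Phi+y\,\partial_y\Phi+z\,\partial_z\Phi$. Let $S(\Phi)$ be the
algebra with these three derivatives as relations.

\begin{lemma}
\label{lem1.2}
\begin{enumerate}
\item[(a)] \cite{ATV1, ATV2} Suppose that the matrix $\Phi(\cdot,q,\cdot)$ has
rank at least $2$ for every $q\in\PP(V^*)$ and that the three derivatives are
independent. Then $S(\Phi)$ is a Calabi-Yau AS-regular algebra of dimension $3$
and a noetherian domain.
\item[(b)] \cite{ATV1} Let $\sigma$ be a translation of a smooth cubic
$E\subset\PP(V^*)$ which does not preserve $\mc{O}_E(1)$. Then the bilinear forms
vanishing on the graph of $\sigma$ are the relations of a Sklyanin algebra
$S(\Phi)$ as in {\rm(a)}, and $E$ has equation $\det\Phi(\cdot,q,\cdot)=0$.
\item[(c)] \cite[Theorem 1.1 and Corollary 1.2]{CKS} For $\Phi$ as in {\rm(a)},
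the algebra displayed in Theorem~\ref{thm0.3} is AS-regular of type $(13431)$ and
is a noetherian domain. The element $\partial_z\Phi$ is central and regular in it,
and the quotient by this element is $S(\Phi)$.
\end{enumerate}
\end{lemma}

\section{\bf The pentagon and the 2-form of a regular algebra}
\label{sec2}

A \emph{pentagon} is a general sequence $(V_n,R_n)$ together with identifications
$V_{n+5}=V_n$ under which $R_{n+5}=R_n$. The composite of five consecutive $F_n$
is then a birational self-map of a plane, which we always denote by $G$. The
vectors $p_n$ and $p_{n+5}$ lie in the same space, and $p_{n+5}$ represents
$G(p_n)$.

Let $\gamma_n\in B_{[n-1,n+1]}\otimes R_{n+2}$. Evaluating the first factor at
$(p_{n-1},p_n,p_{n+1})$, we view $\gamma_n$ as a $\mb{K}$-valued bilinear form on
$V_{n+2}^*\times V_{n-2}^*$. A \emph{cycle} on the pentagon is a sequence
$\gamma=(\gamma_n)_{n\in\mb{Z}}$ such that
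\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
\gamma_n(p_{n+2},\xi)+\gamma_{n+1}(\xi,p_{n-1})=0
\qquad\text{for all $n$ and all }\xi\in V_{n+3}^*=V_{n-2}^*.
\end{equation}
By Lemma~\ref{lem1.1}(c), this is an identity in $B_{[n-1,n+2]}$. We write
$A(\gamma)$ for the quotient of $B$ by the two components of each $\gamma_n$.

\begin{lemma}
\label{lem2.1}
Let $A$ be regular of type $(13431)$ with general quadratic relations. There are
isomorphisms $\mu:V_{n+5}^*\to V_n^*$, canonical up to scalars, which make
$(V_n,R_n)$ a pentagon. Moreover $A=A(\gamma)$ for a nonzero cycle $\gamma$.
\end{lemma}

\begin{proof}
Lift the four matrices in the resolution of $S_{n-2}$ to the tensor algebra, and
call them $\mathbf{x},M,N,\mathbf{y}$. The entries of $\mathbf{x}$ and
$\mathbf{y}$ are bases of $V_{n-2}$ and $V_{n+2}$. The entries of $\mathbf{x}M$
and of $N\mathbf{y}$ are minimal sets of relations, and those of $MN$ lie in $I$.
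Thus
\[
w_n:=\mathbf{x}MN\mathbf{y}=\sum_{i=1}^2r_i\otimes c'_i+\sum_{i=1}^2c_i\otimes r'_i
\ \in\ V_{n-2}\otimes I_{[n-1,n+1]}\otimes V_{n+2},
\]
where the $r_i$, $r'_i$, $c_i$, $c'_i$ give bases of $R_{n-2}$, $R_{n+1}$,
$C_{n-1}$, $C_{n+1}$ respectively. Put
\[
\gamma_{n-1}=\sum c_i\otimes r'_i\in C_{n-1}\otimes R_{n+1},\qquad
\gamma'_{n+1}=\sum c'_i\otimes r_i\in C_{n+1}\otimes R_{n-2},
\]
and let $\delta_n\in C_n\otimes V_{n-2}\otimes V_{n+2}$ be the class of $w_n$. We
view all three as bilinear maps with values in the cubic relations.

The standard description of $\Tor_3$ in terms of $I$ identifies its component in
positions $[n-1,n+2]$ with
\[
\Sigma=\frac{V_{n-1}I_{[n,n+2]}\ \cap\ I_{[n-1,n+1]}V_{n+2}}
{R_{n-1}R_{n+1}+V_{n-1}R_nV_{n+2}}.
\]
From the right resolution, contracting the last factor of $w_{n+1}$ gives an
isomorphism $V_{n+3}^*\to\Sigma$. From the left resolution, contracting the first
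factor of $w_n$ gives an isomorphism $V_{n-2}^*\to\Sigma$. So there is a unique
isomorphism $\mu$ with
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
w_{n+1}(-,\xi)=w_n(\mu\xi,-)\quad\text{in }\Sigma.
\end{equation}

There are natural maps from $\Sigma$ to $C_n\otimes V_{n+2}$ and to
$V_{n-1}\otimes C_{n+1}$. Applying them to \eqref{E2.1.1}, and shifting the index
in the second case, we get
\[
\gamma_n(\zeta,\xi)=\delta_n(\mu\xi,\zeta),\qquad
\delta_n(\zeta',\zeta)=\gamma'_n(\mu\zeta,\zeta').
\]
Hence $\gamma_n(\zeta,\xi)=\gamma'_n(\mu\zeta,\mu\xi)$. Since $\gamma_n$ and
$\gamma'_n$ are nondegenerate, $\mu$ identifies $R_{n+2}$ with $R_{n-3}$, and
$\gamma_n$ with $\gamma_n'$. Finally, the image of \eqref{E2.1.1} in
$B_{[n-1,n+2]}$ is $\gamma_n(p_{n+2},\xi)=\gamma_{n+1}(\xi,p_{n-1})$. So
$((-1)^n\gamma_n)$ is a cycle.
\end{proof}

For $j\in\mb{Z}/5$, let $U_j\subset V_0\otimes\dots\otimes V_4$ be the tensor
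product of $R_j$ with the three remaining factors. An element of $U_{n+2}$ has a
class in $B_{[n-1,n+1]}\otimes R_{n+2}$.

\begin{lemma}
\label{lem2.2}
If $t_j\in U_j$ and $\sum_{j\in\mb{Z}/5}t_j=0$, then the classes of the $t_j$ form
a cycle. Every cycle arises in this way, and so is periodic with period $5$. A
cycle is determined by any one of its terms.
\end{lemma}

\begin{proof}
Contract the equation $\sum t_j=0$ with $\xi\in V_{n+3}^*$ and take the image in
$B_{[n-1,n+2]}$. Only $t_{n+2}$ and $t_{n+3}$ survive, and we get \eqref{E2.0.1}.

Since $Q(p_j)$ and $Q'(p_j)$ are nonzero, a nonzero form in the $\mb{K}$-span of
$r_1,r_2$ cannot have a generic point in its left or right kernel. So each of
$\gamma_n$ and $\gamma_{n+1}$ determines the other in \eqref{E2.0.1}.

Given a cycle, lift $\gamma_0$ and $\gamma_1$ to $t_2\in U_2$ and $t_3\in U_3$.
Equation \eqref{E2.0.1} says that $t_2+t_3\in U_4+U_0+U_1$, which provides the
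other $t_j$. Their classes form a cycle which agrees with $\gamma$ at $n=0$, and
hence everywhere.
\end{proof}

For $q\in V_j^*$ and $q'\in V_{j+1}^*$, put
\[
\rho[q,q']=r_2(q,q')\,r_1-r_1(q,q')\,r_2\in R_j.
\]
If it is nonzero, it spans the forms in $R_j$ which vanish at $(q,q')$. By the
Binet-Cauchy identity,
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\rho[q,q'](q,\xi)\doteq\det(Q_j(q),q',\xi),\qquad
\rho[q,q'](\xi,q')\doteq\det(Q_j'(q'),q,\xi).
\end{equation}
Define
\[
s_n=\rho\big[Q_{n+1}(p_{n+1}),\,Q'_{n-2}(p_{n-1})\big]
=\beta_{n+1}\alpha_{n-2}\,\rho[p_{n+2},p_{n-2}].
\]
This is a regular section of $R_{n+2}\otimes\mc{O}(2L_{n-1}+2L_{n+1})$ on $X_n$.

By a \emph{curve} we now mean a divisorial valuation of $\mb{K}$ whose center in
some $\PP_n$ has dimension 1. It is \emph{persistent} if this holds for every $n$.
A curve which is not persistent is a side of one of the triangles
$\Delta_m^{\pm}$.

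\begin{lemma}
\label{lem2.3}
\begin{enumerate}
\item[(a)] A side $v$ of $\Delta_m^-$ has $1$-dimensional center in
$\PP_{m+1}$, $\PP_{m+2}$ and $\PP_{m+3}$, and $s_{m+1}$ does not vanish along $v$.
The symmetric statement holds for the sides of $\Delta_m^+$. In particular every
$s_n$ is nonzero, and $G\ne1$.
\item[(b)] The section $s_n$ vanishes along a persistent curve if and only if $G$
fixes that curve pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (ii), the line $v$ contains no base point of $F_m$, and the conic $F_m(v)$
contains no base point of $F_{m+1}$. So the center of $v$ in $\PP_{m+2}$ is a
quartic, which $F_{m+2}$ does not contract. Along $v$, the point
$Q_{m+2}(p_{m+2})$ therefore moves, while $Q'_{m-1}(p_m)$ is a fixed vertex $o$ of
$\Delta_{m-1}^+$. Since $o\notin\Delta_{m-1}^-$, there is only one point $q$ with
$\rho[q,o]=0$. So $s_{m+1}$ does not vanish along $v$. If $G=1$, then $p_{n+2}$
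and $p_{n-3}$ are proportional, which would give $s_n=0$.

(b) Along a persistent curve all the maps $F_j^{\pm1}$ are generically
isomorphisms. So $s_n$ vanishes there exactly when $p_{n+2}$ and $p_{n-3}$ agree.
\end{proof}

Let $W$ be the space of rational 2-forms $\eta$ of $\mb{K}$ such that
$(\eta/\Omega_n)s_n$ is a regular section of
$R_{n+2}\otimes\mc{O}(L_{n-1}+L_n+L_{n+1})$ on $X_n$, for every $n$.

\begin{proposition}
\label{prop2.4}
After each $s_n$ is multiplied by a suitable nonzero constant, the formula
\begin{equation}
\label{E2.4.1}\tag{E2.4.1}
\gamma_n=(\eta/\Omega_n)\,s_n
\end{equation}
gives an isomorphism from $W$ onto the space of cycles.
\end{proposition}

\begin{proof}
Let $\gamma$ be a cycle. Take $\xi=p_{n-2}$ in \eqref{E2.0.1}. The second term
vanishes, because $\gamma_{n+1}$ takes values in $R_{n-2}$. So
$\gamma_n(p_{n+2},p_{n-2})=0$, and therefore
\[
\gamma_n=\varphi_n\,\rho[p_{n+2},p_{n-2}]
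\]
for some $\varphi_n\in\mb{K}$.

Now consider any sequence of this shape. By \eqref{E2.2.1}, the two terms of
\eqref{E2.0.1} are, up to nonzero constants,
\[
\varphi_n\beta_{n+2}\det(p_{n+3},p_{n-2},\xi)\qquad\text{and}\qquad
\varphi_{n+1}\alpha_{n-2}\det(p_{n+3},p_{n-2},\xi).
\]
The determinant is not identically zero, since $G\neq1$. So \eqref{E2.0.1} is
equivalent to $\varphi_n\beta_{n+2}\doteq\varphi_{n+1}\alpha_{n-2}$, with a
constant that does not depend on $\gamma$.

Write $\gamma_n=(\eta_n/\Omega_n)s_n$. Comparing degrees of homogeneity shows that
$\eta_n$ is a rational 2-form. By definition and \eqref{E1.1.1},
\[
\eta_n=\frac{\varphi_n\,\omega_n}{\alpha_{n-2}\alpha_{n-1}\beta_n\beta_{n+1}},
\qquad
\eta_{n+1}\doteq
\frac{\varphi_{n+1}\,\omega_n}{\alpha_{n-1}\beta_n\beta_{n+1}\beta_{n+2}}.
\]
Thus \eqref{E2.0.1} is equivalent to $\eta_{n+1}\doteq\eta_n$, again with a fixed
constant, which we absorb into the $s_n$. By Lemma~\ref{lem1.1}(c), $\gamma_n$
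lies in $B_{[n-1,n+1]}\otimes R_{n+2}$ exactly when it is regular on $X_n$.
\end{proof}

\section{\bf Classification of the 2-forms}
\label{sec3}

In this section we determine the possible divisors of the forms in $W$.

\begin{theorem}
\label{thm3.1}
Let $0\ne\eta\in W$, and let $D_n$ be its polar divisor on $\PP_n$. Every
component of $D_n$ is persistent and is fixed pointwise by $G$. There is an
integer $m\in\{1,2\}$ such that $D_n$ has degree $3m$ for all $n$, and the strict
transform of $D_n$ on $Y_n$ is linearly equivalent to $-mK$.

Let $E_n$ be $D_n$ if $m=1$, and the zero divisor of $\eta$ on $\PP_n$ if $m=2$.
Then $E_n$ is a cubic with persistent components. It has multiplicity one at the
nine points of Lemma~\ref{lem1.1}{\rm(a)} and at the vertices of $\Delta_n^+$. If
$m=2$, these vertices are the images of the vertices of $\Delta_{n-2}^-$.
\end{theorem}

\begin{proof}
If $\eta$ has a pole along a prime divisor of $X_n$, then $s_n$ vanishes there. By
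Lemma~\ref{lem2.3}, $\eta$ has no pole along a curve which is not persistent, and
the components of $D_n$ are fixed pointwise by $G$. So $D_{n+1}$ is the transform
of $D_n$, with the same multiplicities, and $D_{n+5}=D_n$.

Let $d_n=\deg D_n$. This is positive, since the plane has no regular 2-form. The
multiplicities of $D_n$ at the vertices of $\Delta_n^-$ have sum
\[
M_n=2d_n-d_{n-1}.
\]
The multiplicities at the other two triples in Lemma~\ref{lem1.1}(a) have sums
$M_{n-1}$ and $M_{n-2}$.

The exceptional curves of $Y_n\to\PP_n$ are not persistent. So on $Y_n$ the
divisor of $\eta$ is $\wt Z-\wt D$, where $\wt D$ is the strict transform of $D_n$
and $\wt Z$ is effective, with no component in common with $\wt D$. By the
Cauchy-Schwarz inequality,
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
0\le\wt Z\cdot\wt D=(K+\wt D)\cdot\wt D\le
d_n^2-3d_n+\sum_{j=0}^{2}\Big(M_{n-j}-\tfrac13M_{n-j}^2\Big).
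\end{equation}
Sum this over $n\in\mb{Z}/5$. Since $\sum M_n=\sum d_n$, the sum of the right-hand
sides is
\[
\sum_n d_n^2-\sum_n M_n^2=-2\sum_n(d_n-d_{n-1})^2.
\]
So the $d_n$ are all equal, and equality holds throughout \eqref{E3.1.1}. Hence
$D_n$ has the same multiplicity $m$ at all nine points, and $d_n=3m$. Moreover
$\wt D\sim-mK$, $\wt Z\sim-(m-1)K$, and $\wt Z\cap\wt D=\emptyset$.

Every exceptional curve meets $\wt D$, so none is contained in $\wt Z$. Thus
$\eta$ has order zero along the sides of all the triangles $\Delta^+_j$. Reversing
the direction of the indices, we see that $D_n$ also has multiplicity $m$ at the
vertices of $\Delta_n^+$, and that $\eta$ has order zero along the sides of the
$\Delta_j^-$. So the zero divisor $Z_n$ of $\eta$ on $\PP_n$ has persistent
components. It has degree $3(m-1)$, and multiplicity $m-1$ at the nine points and
at the vertices of $\Delta^+_n$.

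By \eqref{E2.4.1}, the nonzero section $\gamma_n$ vanishes on the strict transform
of $Z_n$ in $X_n$. Intersecting with the nef divisor $L_n$ gives
\begin{equation}
\label{E3.1.2}\tag{E3.1.2}
3(m-1)\le(L_{n-1}+L_n+L_{n+1})\cdot L_n=5,
\end{equation}
so $m\le2$.

If $m=2$, a vertex of $\Delta_n^+$ lies on both $Z_n$ and $D_n$. Their strict
transforms on $Y_n$ are disjoint, so this vertex is one of the nine points. By
(i), it belongs to the third triple.
\end{proof}

We call $E_0$ the cubic of $\eta$. The next example gives all the forms with $m=1$
whose cubic is smooth.

\begin{example}
\label{ex3.2}
Let $E$ be a smooth curve of genus one. For $n\in\mb{Z}/5$, choose line bundles
$\mc{L}_n$ of degree 3 with $\mc{L}_n\not\cong\mc{L}_{n+1}$, and reduced divisors
$T_n\in|\mc{L}_n^2\otimes\mc{L}_{n+1}^{-1}|$. Put $V_n=H^0(E,\mc{L}_n)$, so that
$E\subset\PP_n$ is a cubic with some equation $f_n$.

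The points of $T_n$ are not collinear, and the conics through them cut out
$|\mc{L}_{n+1}|$ on $E$. They define a standard pencil $R_n$ such that $F_n$
restricts to the identity on $E$. The vertices of $\Delta_n^+$ are the points $t$
of $T_n$, and those of $\Delta_{n+1}^-$ are the points
$t+\mc{L}_{n+1}-\mc{L}_n$ of $E$.

Assume that $(R_n)$ is general, and put $\eta=\omega_0/f_0$. The strict transform
of $E$ is anticanonical on each $X_{[n,n+1]}$. It follows that
$\eta\doteq\omega_n/f_n$ for all $n$, and that the divisor of $\eta$ on $X_n$ is
minus the strict transform of $E$. Since $G$ fixes $E$ pointwise,
Lemma~\ref{lem2.3}(b) shows that $\eta\in W$. The corresponding cycle is given by
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
f_n(p_n)\,\gamma_n\doteq\alpha_{n-1}\beta_n\,s_n.
\end{equation}
We define $A(E,\mc{L},T)=A(\gamma)$.

After a translation we may take $\mc{L}_0=\mc{O}(3\cdot0)$ for a chosen origin of
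$E$. The data are then parametrized, up to a finite ambiguity, by an irreducible
variety $\mc{M}$ over $\overline{\mb{Q}}$ of dimension $1+4+5\cdot2=15$.
\end{example}

\begin{example}
\label{ex3.3}
Embed $E$ in a plane $\PP(V^*)$ with its origin at a flex, and let $\tau\in E$
satisfy $2\tau\neq 0$ and $3\tau\ne0$. Choose general points $t_1,t_2,t_3$ with
sum $3\tau$. There is a quadratic transformation $F$ of the plane with base points
$t_i$ which acts on $E$ as translation by $\tau$. Let $R\subset V\otimes V$ define
its graph.

The triangle $\Delta^+$ meets $E$ in its vertices $t_i$ and in the points
$t_i-3\tau$. The triangle $\Delta^-$ meets $E$ in its vertices $t_i-2\tau$ and in
the points $t_i+\tau$. The points to be tested in (i) are $t_i-2\tau$ and
$t_i-\tau$, and in (ii) they are $t_i$ and $t_i-\tau$. So the constant sequence
$R_n=R$ is general.

If $\tau$ has order 5, this is a special case of Example~\ref{ex3.2}, with
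$\mc{L}_n$ and $T_n$ the pullbacks of $\mc{O}_E(1)$ and $t_1+t_2+t_3$ under
translation by $n\tau$.
\end{example}

\section{\bf Central extensions and their deformations}
\label{sec4}

We first find all the cycles when a single transformation $F$ acts by translation
on the cubic. In this statement $V_n=V$ and $R_n=R$ for all $n$, and $G=F^5$.
Changing the identifications $V_{n+5}=V_n$ by scalars only rescales the
$\gamma_n$, so we take them to be the identity.

\begin{proposition}
\label{prop4.1}
Let $\gamma$ be a nonzero cycle whose form $\eta$ has a smooth cubic $E$. Suppose
that $F$ preserves $E$ and acts on it by a translation $\sigma$. Then $A(\gamma)$
is the $\mb{Z}$-algebra of one of the central extensions in
Lemma~\ref{lem1.2}{\rm(c)}.
\end{proposition}

\begin{proof}
The base points of $F$ lie on $E$ and are not collinear, so $\sigma$ does not
preserve $\mc{O}_E(1)$. By Lemma~\ref{lem1.2}(b), $R$ is contained in the
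relations of a Sklyanin algebra $S(\Phi)$. Choose a basis $x,y,z$ of $V$ such that
$R$ is spanned by $\partial_x\Phi$ and $\partial_y\Phi$. Let $U$ be the span of
$\partial_z\Phi$ and $z^2$. It is 2-dimensional modulo $R$, because $S(\Phi)$ is a
domain. The potential $\Phi+\lambda z^3$ has the same first two derivatives as
$\Phi$, and its third derivative is $\partial_z\Phi+\lambda z^2$.

\emph{Step 1: the cycles.} Let $u=\partial_z\Phi+\lambda z^2$. Cyclic invariance
gives $[\partial_x\Phi,x]+[\partial_y\Phi,y]+[u,z]=0$. So, modulo commutators in
the free algebra,
\[
\partial_x\Phi\,[x,u]+\partial_y\Phi\,[y,u]\equiv
\big([\partial_x\Phi,x]+[\partial_y\Phi,y]\big)u=-[u,z]\,u\equiv0.
\]
Thus the five cyclic rotations of the left-hand side have sum zero. By
Lemma~\ref{lem2.2} and linearity,
\[
\gamma^u=[x,u]\otimes\partial_x\Phi+[y,u]\otimes\partial_y\Phi
\]
is a cycle for every $u\in U$.

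We have $[z,u]=0$ in $B$. If $u\ne0$ and $\gamma^u=0$, then $u$ commutes with all
of $V$ in $B$. Evaluating at $(p_{-1},p_0,p_1)$ shows that $p_{-1}$ and $p_1$ are
proportional, which is absurd since $L_{-1}\cdot L_1=4$. So $\dim W\ge2$.

Let $D$ be the polar divisor of a general element of $W$, with strict transform
$\wt D$ on $Y=Y_0$. Then $W\subset H^0(Y,K+\wt D)$, and $K+\wt D$ is equivalent to
$0$ or $-K$ by Theorem~\ref{thm3.1}. The strict transform $\wt E$ is a smooth
anticanonical curve with $\wt E^2=0$, so $h^0(Y,-K)\le2$. We conclude that $D$ is
a sextic, that $W=H^0(Y,K+\wt D)$ has dimension 2, and that every cycle has the
form $\gamma^u$.

\emph{Step 2: the pencil of cubics.} The other members of the pencil $|-K_Y|$ are
disjoint from $\wt E$. Hence no member contains an exceptional curve, or the
strict transform of a side of $\Delta^+$, since these all meet $\wt E$. In
particular every cubic in the pencil is smooth at the nine points, which include
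the vertices of $\Delta^+$.

Let $d$ be an equation of $D$. The form of $\gamma^u$ is $g_u\,\omega/d$, where
$g_u$ is a cubic in the pencil depending linearly on $u$. Each $s_n$ vanishes on
$D$, so $\gamma^u$ vanishes along $g_u=0$.

We claim that $g_u=0$ is the cubic
\[
E_u:\quad u(q,Q(q))=0.
\]
For $u=\partial_z\Phi+\lambda z^2$, this equation is the determinant of the three
relations of $S(\Phi+\lambda z^3)$ with $q$ in the first slot. By cyclic
invariance it is also their determinant with $q$ in the second slot. So $E_u$
contains the vertices of $\Delta^{\pm}$. For general $\lambda$ it is smooth, as it
is for $\lambda=0$, and it is preserved by $F$. It therefore belongs to the
pencil. The element $u$ vanishes on the graph of $F|_{E_u}$, so $\gamma^u$
vanishes along $E_u$. As in \eqref{E3.1.2}, $\gamma^u$ cannot vanish along two
different members of the pencil. This proves the claim for general $u$, and hence
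for all $u$ by linearity. It also shows that $F$ preserves every member of the
pencil.

\emph{Step 3: regularity.} Write $\gamma=\gamma^u$, and suppose that $u\in kz^2$.
Then $E_u$ is the union of the line $z=0$ and the conic $z(Q(q))=0$. The conic
contains no side of $\Delta^+$, so it is irreducible, and $F$ maps it onto the
line. Thus $F$, and so also $G=F^5$, exchanges the two components. If $\eta$ has
$m=2$, then $E_u=E$ is smooth, a contradiction. If $m=1$, then $D=E+E_u$, so $G$
fixes $E_u$ pointwise, again a contradiction.

So we may assume that $u=\partial_z(\Phi+\lambda z^3)$. The matrix of the three
relations of $S(\Phi+\lambda z^3)$ has rank at least 2 away from the vertices of
$\Delta^+$, since this is already true for the two relations in $R$. It also has
rank 2 at each vertex, because its determinant $E_u$ is smooth there. Now
Lemma~\ref{lem1.2}(a) applies to $\Phi+\lambda z^3$, and $A(\gamma^u)$ is the
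corresponding central extension.
\end{proof}

Next we deform one of these algebras inside the family of Example~\ref{ex3.2}. A
point of $\mc{M}(k)$ is \emph{very general} if it lies on no proper subvariety
defined over $\overline{\mb{Q}}$.

\begin{proposition}
\label{prop4.2}
If $(E,\mc{L},T)$ is very general, then $A=A(E,\mc{L},T)$ is a noetherian regular
$\mb{Z}$-algebra of type $(13431)$ with no homogeneous zero divisors.
\end{proposition}

\begin{proof}
Take a point of $\mc{M}(\overline{\mb{Q}})$ as in Example~\ref{ex3.3}, with $\tau$
of order 5. The given point embeds the function field of $\mc{M}$ in $k$. Choose a
valuation ring $\mc{O}$ of $k$ which dominates the local ring of $\mc{M}$ at the
special point. Its residue field is algebraically closed, and we denote reduction
by a bar.

The data extend over $\mc{O}$. Generality is an open condition, so both fibers are
pentagons. By Lemma~\ref{lem1.1}, the two fibers of $B_{[m,n]}$ have the same
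dimension when $n\le m+3$, so these $\mc{O}$-modules are free. Scale the cycle
$\gamma$ so that it is defined over $\mc{O}$ and $\bar\gamma\ne0$. Then
\eqref{E2.0.1} holds over $\mc{O}$, and $\bar\gamma$ is a cycle. The sections
$f_n$, $\alpha_{n-1}\beta_n$ and $s_n$ in \eqref{E3.2.1} have nonzero reductions
on the integral surface $\bar X_n$. So $\bar\gamma$ is the cycle of
Example~\ref{ex3.2} for the special data.

Let $\mc{A}=A(\gamma)$, formed over $\mc{O}$. By Proposition~\ref{prop4.1},
$\bar{\mc{A}}$ is regular of type $(13431)$, is noetherian, and has no homogeneous
zero divisors.

The proof of Lemma~\ref{lem2.2} gives tensors $t_j\in U_j$ over $\mc{O}$, with sum
zero, whose classes are the $\gamma_n$. Fix $n$, order the five factors as
$V_{[n,n+4]}$, and write
\[
t_n=\sum_{i=1}^2r_i\otimes c'_i,\qquad t_{n+3}=\sum_{i=1}^2c_i\otimes r'_i,
\]
using bases $r_i$ of $R_n$ and $r'_i$ of $R_{n+3}$. Let $\mathbf{x}$ be a row and
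$\mathbf{y}$ a column whose entries are bases of $V_n$ and $V_{n+4}$. Define
matrices $M$ and $N$ by
\[
\mathbf{x}M=(r_1,r_2,c_1,c_2),\qquad N\mathbf{y}=(c'_1,c'_2,r'_1,r'_2)^t.
\]
Then
\[
\mathbf{x}MN\mathbf{y}=t_n+t_{n+3}=-(t_{n+1}+t_{n+2}+t_{n+4})
\in V_n\otimes I_{[n+1,n+3]}\otimes V_{n+4}.
\]
So $MN=0$ in $\mc{A}$, and $\mathbf{x},M,N,\mathbf{y}$ form a complex of the shape
\eqref{E1.0.1}.

Its reduction is the minimal resolution over $\bar{\mc{A}}$. Indeed, the first two
maps are given by the minimal generators and relations. The columns of $\bar N$
are independent, since $\bar R_{n+3}$ is standard, and $\bar{\mathbf{y}}\neq0$. By
regularity of $\bar{\mc{A}}$, the relevant kernels are minimally generated by
three elements and by one element of exactly these degrees. The same argument
applies to the dual complex.

We now show by induction on $j-n$ that $e_n\mc{A}e_j$ is free over $\mc{O}$. For
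$j>n$, the first four terms of the complex in degree $j$ are free by induction,
and their reduction is exact except at the right-hand end. A finite complex of
finite free modules over a local ring with this property is split exact, with free
cokernel. That cokernel is $e_n\mc{A}e_j$. It follows that the complex and its
dual are resolutions, so $A=\mc{A}\otimes_{\mc{O}}k$ is regular of type $(13431)$.

A subspace of $e_nAe_j$ meets $e_n\mc{A}e_j$ in a direct summand, whose reduction
has the same dimension. So a strictly ascending chain of submodules of $e_nA$
reduces to a strictly ascending chain in $e_n\bar{\mc{A}}$, and similarly on the
left. Thus $A$ is noetherian. Likewise a pair of nonzero homogeneous elements with
product zero could be scaled to give such a pair in $\bar{\mc{A}}$.
\end{proof}

The truncated point modules of length 4 which involve $V_{n-1}$, $V_n$ and
$V_{n+1}$ are parametrized by the zero scheme of $\gamma_n$ on $X_n$.

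\begin{proposition}
\label{prop4.3}
If $(E,\mc{L},T)$ is very general, then this zero scheme is finite, of degree
$19$.
\end{proposition}

\begin{proof}
We have $(L_{n-1}+L_n+L_{n+1})^2=19$, so it is enough to show that $\gamma_n$ does
not vanish along a curve $v$ of $X_n$. Suppose that it does. Then $s_n$ vanishes
along $v$, and does so to order at least 2 if $v=E$.

Regard all the vertices as points of $E$. Call those of the $\Delta_j^+$ positive
and those of the $\Delta_j^-$ negative. By the formula in Example~\ref{ex3.2}, no
positive point is negative. So a curve contracted by some $F_j$ has the same
negative point as its center in all later planes. A curve contracted by some
$F_j^{-1}$ has a positive center in all earlier planes.

First let $v=E$. Consider a point of $X_n$ at which $p_{n+1}$ is a vertex of
$\Delta_{n+1}^+$. Near this point $X_n\to\PP_{n+1}$ is an isomorphism, and
$Q_{n+1}$ vanishes there with differential of rank 2. The value $o$ of
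$Q'_{n-2}(p_{n-1})$ is a positive point, so $q\mapsto\rho[q,o]$ has a
1-dimensional kernel. Therefore $s_n$ has multiplicity one at this point of $E$, a
contradiction.

So $v\ne E$. If the center of $v$ in $\PP_{n-1}$ is a point, it is positive, and
so $Q'_{n-2}(p_{n-1})$ does not vanish along $v$. Similarly neither does
$Q_{n+1}(p_{n+1})$. Hence the pair $(p_{n+2},p_{n-2})$ lies on the graph of
$F_{n-3}$ along $v$.

Suppose that $p_{n-2}$ is constant along $v$. Then $v$ is a side of $\Delta_m^-$
for some $m$ with $n-1\le m\le n+1$, and the constant is a positive point. So
$p_{n+2}$ is constant too, contrary to Lemma~\ref{lem2.3}(a). By symmetry, both
$p_{n-2}$ and $p_{n+2}$ move. Thus $v$ is a curve in $\PP_{n-3}$ which $G$ fixes
pointwise. Since contraction is permanent, $v$ is persistent.

Let $d_j$ be the degree of $v$ in $\PP_j$, and put $M_j=2d_j-d_{j-1}$. On $Y_j$,
the strict transforms of $v$ and $E$ have intersection number
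$3d_j-M_j-M_{j-1}-M_{j-2}$. These numbers are nonnegative, and their sum over
$\mb{Z}/5$ is zero. So the two curves are disjoint on $Y_3$. This gives a relation
on $E$ between $d_3\mc{L}_3$ and a combination of the nine points, which must hold
identically on $\mc{M}$.

Varying the $T_j$ shows that the three points of each triple have equal
coefficients. In additive notation, the relation becomes
\[
d_3\mc{L}_3=m_1(2\mc{L}_3-\mc{L}_2)+m_2(2\mc{L}_2-\mc{L}_1)
+m_3(2\mc{L}_1-\mc{L}_0).
\]
The $\mc{L}_j$ can be varied independently. So $m_3=m_2=m_1=0$ and $d_3=0$, a
contradiction.
\end{proof}

\section{\bf Proof of the main results}
\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm0.1}]
By Lemma~\ref{lem2.1} and Proposition~\ref{prop2.4}, the quadratic relations form
a pentagon, and the cubic relations are the components of \eqref{E2.4.1} for some
nonzero $\eta\in W$. If $h\eta$ gives the same relations, with $h\in\mb{K}$, then
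multiplication by $h$ preserves a nonzero finite-dimensional subspace of $\mb{K}$.
So $h$ is constant. Cases (I) and (II) are the cases $m=1$ and $m=2$ of
Theorem~\ref{thm3.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.3}]
We may make the choices in Lemma~\ref{lem2.1} independently of $n$. Then all the
$F_n$ are equal to one map $F$, the identifications are given by one linear map
$\mu$, and $G=\mu F^5$. Shifting the index takes the cycle to its negative, so
$F^*\eta\doteq\eta$ and $F$ preserves $E$. The map $\mu$ preserves the quadratic
relations, and it preserves the cubic relations because cycles are periodic. So it
comes from a graded automorphism of $A$.

Now $\mu$ commutes with $F$, so it permutes the vertices of $\Delta^+$ and those
of $\Delta^-$. Thus $\mu^6$ fixes all six vertices. By (i), four of them are in
general position, so $\mu^6$ is a scalar. Replace $A$ by the graded twist whose
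Cremona transformation is $\mu^{-1}F$. This does not change the $\mb{Z}$-algebra,
and $(\mu^{-1}F)^5=\mu F^5$ on the plane. So we may assume that $G=F^5$.

By the hypothesis on $j(E)$, the automorphism $\sigma=F|_E$ is a translation or an
involution. If $o$ is a vertex of $\Delta^-$, then $o$, $F(o)$ and $F^2(o)$ are
distinct points of $E$, by Lemma~\ref{lem1.1}(a) and Theorem~\ref{thm3.1}. So
$\sigma$ is a translation, and Proposition~\ref{prop4.1} gives the stated
presentation.

This algebra is a domain, and it has a regular central element whose quotient is
AS-regular of dimension 3. Such an algebra is strongly noetherian, Auslander
regular and Cohen-Macaulay, and these properties pass to graded twists
\cite[Lemma 1.3(b,c)]{RZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.2}]
Parts (a) and (c) are Propositions~\ref{prop4.2} and~\ref{prop4.3}. By
Theorem~\ref{thm0.1}, the algebra determines $E$, its five embeddings, and the
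base points of the $F_n$. This proves (b).

A very general $E$ has no extra automorphisms. So if $A$ came from a graded
algebra, then by Theorem~\ref{thm0.3} it would have the $\mb{Z}$-algebra of some
$S(\Phi)$ as a quotient. But $S(\Phi)$ has a curve of point modules, contrary to
(c). This proves (d).
\end{proof}

\end{document}
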